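\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\cE{\mathcal E}
\newcommand\cO{\mathcal O}
\newcommand\cQ{\mathcal Q}
\newcommand\Tot{\operatorname{Tot}}
\newcommand\Hom{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\title{Finite Dimensional Bundle 2-Gerbes\\ and the Second Postnikov Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies bundle 2-gerbes, and more generally bundle $n$-gerbes, built from finite dimensional fibre bundles. The class in $H^{n+2}(M;\Z)$ of such an object is lifted to the second Postnikov section of $M$, and it is shown that every class on that section occurs when $\pi_2(M)$ is finitely generated. The degree three classes carried by compact bundle gerbes are determined for every closed manifold.
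\end{abstract}

\section{Introduction}

Circle bundles, bundle gerbes and bundle 2-gerbes give geometric form to the integral cohomology of a manifold $M$ in degrees two, three and four. A circle bundle is both finite dimensional and locally trivial. In higher degrees the usual constructions give up one of these properties: path spaces are infinite dimensional, and open covers are not locally trivial. This paper is about the objects which keep both.

Bundle gerbes were introduced by Murray in \cite{Mur}, and a degree four version by Carey, Murray and Wang in \cite{CMW}. In \cite{Ste1} (see also \cite{Ste2}) Stevenson defined a bundle 2-gerbe $(Q,Y,X,M)$, whose underlying data are maps $X\to M$ and $Y\to X^{[2]}$ and a bundle $Q\to Y^{[2]}$. He attached to it a class in $H^4(M;\Z)$, proved that connections exist and that the class is the obstruction to triviality, and conjectured that it classifies. The classification by $H^{n+2}(M;\Z)$ is now standard in all degrees; see \cite{Joh,NSS}, and \cite{KM,RV} for more rigid models. These results only require the maps involved to have local sections.

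In \cite{MS} a bundle gerbe is called \emph{finite} if it is built on a fibre bundle with finite dimensional fibres, and in \cite{MM} it is called \emph{small} if the manifolds are also compact. Murray and Stevenson showed in \cite{MS} that on a simply connected manifold, with connected fibres, only torsion classes arise. Roberts \cite{Rob} weakened the hypotheses for lifting bundle gerbes. By a theorem of Serre \cite{Gro} every torsion class on a closed manifold does arise. Mathai and Melrose \cite{MM} added the classes which become decomposable on a finite cover, and left open which three classes on a closed manifold are carried by small gerbes. In degree four there are cup product examples \cite{Joh,KM}, but we know of no earlier criterion in degree four or above.

We strengthen Stevenson's theorem for finite objects, in every degree. Let $M\to P_2M$ be the second Postnikov section. We show that the class of a finite bundle $n$-gerbe on any manifold has a natural lift to $H^{n+2}(P_2M;\Z)$ (Theorem~\ref{thm:main}). If $\pi_2(M)$ is finitely generated then every class on $P_2M$ occurs, and the lifted class is a complete invariant of those gerbes whose fibres have finitely generated $\pi_2$. If $M$ is closed with finite fundamental group then every class occurs for a small gerbe (Theorem~\ref{thm:class}). In particular, on a closed simply connected manifold, \emph{a four class is carried by a finite stable bundle 2-gerbe if and only if it is a sum of cup products of integral two classes}. So Serre's theorem has no analogue for torsion four classes.

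The hypothesis on $\pi_2(M)$ cannot be dropped, even for closed manifolds (Proposition~\ref{prop:sharp}). For small bundle gerbes we nevertheless obtain a criterion valid on every closed manifold, which answers the question of \cite{MM}: a three class occurs if and only if a non-zero multiple of it is a cup product of classes of degrees one and two with coefficients in dual local systems of lattices (Theorem~\ref{thm:small}). We do not determine the exact range of finite gerbes when $\pi_2(M)$ is infinitely generated, or of small $n$-gerbes, $n\ge2$, for arbitrary fundamental groups.

The main step is to show that a modification of $P_2$ preserves fibrations with finite dimensional fibre. Rationally this rests on the nilpotence argument of Gotay, Lashof, \'Sniatycki and Weinstein \cite{GLSW}, which was also used in \cite{MS}. For torsion we need a quantitative form of a case of Weingram's incompressibility theorem \cite{Wei}, and we deduce this from Serre's theorem. The existence proofs use Verdier's method of refining hypercovers \cite{AM}.

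The paper is arranged as follows. Section~\ref{sec:review} reviews hypercovers and relates them to stable bundle 2-gerbes. Section~\ref{sec:main} states the main results and constructs the lifted class. Section~\ref{sec:exist} proves existence and uniqueness, Section~\ref{sec:examples} contains examples, and Section~\ref{sec:small} treats small bundle gerbes.

\section{Review of hypercovers and bundle $n$-gerbes}\label{sec:review}

Manifolds are smooth, second countable and without boundary, and each component has finite dimension. The manifold $M$ is connected and $n\geq1$. Cohomology has coefficients in $\Z$ unless others are shown. We use $U(1)=\R/\Z$, written additively, in place of the group $\mathbb C^\times$ of \cite{Ste1}, and we ignore universal signs in the definition of characteristic classes.

A \emph{smooth fibration} is a surjective submersion which is a Serre fibration. These are closed under composition and pullback. They include smooth fibre bundles with non-empty fibres, and hence all surjective submersions of closed manifolds. A smooth fibration is \emph{tame} if $\pi_2$ of each fibre is finitely generated at every base point. Tameness is also preserved by composition and pullback.

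\subsection{Hypercovers}

Let $X=\{X_k\}_{k\ge0}$ be a semi-simplicial manifold over $M$, so that there are face maps $d_i$ but no degeneracies. For a finite semi-simplicial set $K$, let $X(K)$ be the space of maps from $K$ into a fibre $X|_m$, $m\in M$. Thus $X(\emptyset)=M$ and $X(\Delta^k)=X_k$. If $K$ is obtained from $K'$ by attaching a $k$-simplex then
\begin{equation}\label{eq:cell}
X(K)=X(K')\times_{X(\partial\Delta^k)}X_k .
\end{equation}

\begin{definition}
$X$ is a \emph{hypercover} if every matching map $X_k\to X(\partial\Delta^k)$ is a surjective submersion. (By \eqref{eq:cell} and induction the targets are manifolds.) It is \emph{finite} if the matching maps are smooth fibrations, \emph{tame} if they are tame smooth fibrations, and \emph{small} if $M$ and all the $X_k$ are closed.
\end{definition}

Surjectivity of the matching maps implies that every map $K\to X|_m$ extends over the cone on $K$. So each $X|_m$ is an acyclic semi-simplicial set. The next lemma is the extension to hypercovers of the exact sequence of \cite{Mur}. We put $\delta=\sum(-1)^id_i^*$.

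\begin{lemma}\label{lem:forms}
For a hypercover $X$ and $q\ge0$, the complex
$0\to\Omega^q(M)\to\Omega^q(X_0)\xrightarrow{\delta}\Omega^q(X_1)\xrightarrow{\delta}\cdots$ is exact.
\end{lemma}

\begin{proof}
For each matching map choose local sections over a locally finite open cover of the target, and a subordinate partition of unity. Put $X_{-1}=M$. Given $x\in X_k$, erect a cone on $x$ one simplex at a time. At each step apply one of the chosen sections to the boundary already constructed, and record the value there of the corresponding function in the partition. This gives a locally finite family of local sections $\sigma$ of $d_0:X_{k+1}\to X_k$. The products $w_\sigma$ of the recorded values sum to $1$.

Put $h\omega=\sum w_\sigma\sigma^*\omega$, so that $hd_0^*=1$. Summing out the choices made for simplices outside the cone on $d_ix$ gives $hd_{i+1}^*=d_i^*h$. Hence $h\delta+\delta h=1$.
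\end{proof}

\begin{lemma}\label{lem:refine}
Let $X$ be a hypercover and $Z\to X_k$ a surjective submersion. There is a map of hypercovers $X'\to X$ with $X'_j=X_j$ for $j<k$ and $X'_k=Z$, such that the matching maps of $X'$ in degrees $j>k$ are pullbacks of those of $X$.
\end{lemma}

\begin{proof}
Let a point of $X'_j$ be a point of $X_j$ together with a lift to $Z$ of each of its $k$-dimensional faces.
\end{proof}

\subsection{Bundle $n$-gerbes}

\begin{definition}\label{def:gerbe}
A \emph{bundle $n$-gerbe} $(g,X,M)$ is a hypercover $X$ of $M$ with a smooth map $g:X_{n+1}\to U(1)$ such that $\delta g=0$. It is finite, tame or small if $X$ is. Finite bundle $n$-gerbes $(g,X,M)$ and $(g',X',M)$ are \emph{finitely equivalent} if there is a finite hypercover, mapping to $X$ and $X'$ over $M$, on which $g-g'=\delta h$ for a smooth $U(1)$ valued function $h$.
\end{definition}

A smooth fibration has smooth sections over any contractible manifold mapping to its base. So the nerve of a good open cover of $M$ maps to any finite hypercover $X$. The pullback of $g$ is a \v Cech cocycle, and its class is the usual class
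\[
c(g)\in H^{n+1}(M;\underline{U(1)})=H^{n+2}(M).
\]
The following comparison shows that we are studying the classes of \cite{Mur} and \cite{Ste1}.

\begin{proposition}\label{prop:compare}
A class in $H^4(M)$ is of the form $c(g)$ with $(g,X,M)$ finite if and only if it is the four class of a stable bundle 2-gerbe $(Q,Y,X_0,M)$ in which $X_0\to M$ and $Y\to X_0^{[2]}$ are smooth fibrations. The same holds for small $(g,X,M)$ and closed $M$, $X_0$ and $Y$. The analogous statements hold for $H^3(M)$ and bundle gerbes $(P,X_0,M)$.
\end{proposition}

\begin{proof}
Recall from \cite[\S7.2]{Ste1} that the product of a stable bundle 2-gerbe is a circle bundle $L$ on the space of triangles $(y_{23},y_{13},y_{12})$ over $X_0^{[3]}$. The associator gives isomorphisms $L_{234}\otimes L_{124}\to L_{123}\otimes L_{134}$. Put $X_1=Y$, $X_2=L$ and $X_k=X(\partial\Delta^k)$ for $k\geq3$. A point of $X_3$ gives an element on each side of this isomorphism, and we let $g$ be their difference. Coherence of the associator says $\delta g=0$. Given local sections $\sigma_{ij}$ of $Y$, use $Q(\sigma_{ij},-)$ as the local trivialisations in \cite[\S11.1]{Ste1}. The \v Cech cocycle constructed there is then the pullback of $g$.

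Conversely let $(g,X,M)$ be given. Extend $g$ linearly to the integral 3-chains of $X|_m$. Since $X|_m$ is acyclic, $g$ vanishes on 3-cycles. For a 1-cycle $\gamma$ of $X|_m$ we therefore have a $U(1)$ torsor
\[
\Lambda(\gamma)=\{(\sigma,z):\partial\sigma=\gamma,\ z\in U(1)\}\big/(\sigma+\partial\tau,z)\sim(\sigma,z+g(\tau)).
\]
Addition of chains gives associative and commutative isomorphisms $\Lambda(\gamma)\otimes\Lambda(\gamma')\to\Lambda(\gamma+\gamma')$. These torsors vary smoothly, because bounding chains can be chosen smoothly on small open sets by coning. Put
\[
Y=X_1,\qquad Q_{(y,y')}=\Lambda(y'-y),\qquad L=\Lambda(y_{13}-y_{23}-y_{12}).
\]
Addition supplies the bundle gerbe product on $Q$ and makes $L$ a stable morphism. Both triple products are $\Lambda(y_{14}-y_{34}-y_{23}-y_{12})$, and the identity is a coherent associator. A point $\sigma\in X_2$ gives the point $[-\sigma,0]$ of $L$. This defines a map from $X$ to the hypercover of the first paragraph, under which the cocycles correspond.

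For bundle gerbes take $X_1=P$ in one direction. In the other take $P_{(x,x')}=\Lambda(x'-x)$, with $\Lambda$ now defined on reduced 0-cycles.
\end{proof}

Every bundle 2-gerbe in the sense of \cite[\S7.1]{Ste1} gives a stable one on the same manifolds. So the obstructions below apply to these as well.

\section{A class on the second Postnikov section}\label{sec:main}

\subsection{Statement of results}

Write $\rho:M\to P_2M$ for the second Postnikov section. Thus $\rho$ is an isomorphism on $\pi_1$ and $\pi_2$, and $P_2M$ has no higher homotopy groups.

\begin{theorem}\label{thm:main}
To every finite bundle $n$-gerbe $(g,X,M)$ there is associated a class $\hat c(g)\in H^{n+2}(P_2M)$ with $\rho^*\hat c(g)=c(g)$. Finitely equivalent gerbes have the same class $\hat c$.
\end{theorem}

Call a closed manifold \emph{admissible} if each component has a finite cover whose $\pi_1$ is nilpotent and whose $\pi_2$ is a finitely generated abelian group on which $\pi_1$ acts nilpotently. A closed connected manifold with finite fundamental group is admissible.

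\begin{theorem}\label{thm:class}
Suppose that $\pi_2(M)$ is finitely generated as an abelian group.
\begin{enumerate}
\item Every class in $H^{n+2}(P_2M)$ is $\hat c(g)$ for a tame bundle $n$-gerbe.
\item Two tame bundle $n$-gerbes are finitely equivalent if and only if they have the same class $\hat c$.
\item If $M$ is admissible then the gerbe in (1) can be chosen small.
\end{enumerate}
In particular, the classes of finite bundle $n$-gerbes are exactly the elements of $\rho^*H^{n+2}(P_2M)$.
\end{theorem}

Assuming these theorems for the moment, we read off the case of bundle 2-gerbes.

\begin{corollary}\label{cor:four}
Let $M$ be closed and simply connected, and let $c\in H^4(M)$. The following are equivalent.
\begin{enumerate}
\item $c$ is the class of a stable bundle 2-gerbe $(Q,Y,X,M)$ in which $X\to M$ and $Y\to X^{[2]}$ are smooth fibrations.
\item The same holds with $X$ and $Y$ closed.
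\item $c=\sum a_i\cup b_i$ with $a_i,b_i\in H^2(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $P_2M=K(A,2)$ with $A$ finitely generated, and $\rho^*$ is an isomorphism on $H^2$. We have $H_3(K(A,2))=0$, and $H_4(K(A,2))$ is Whitehead's group $\Gamma(A)$. So $H^4(P_2M)$ is the group of integer valued quadratic forms on $A$, which is spanned by products of linear forms. Now apply Proposition~\ref{prop:compare} and the two theorems.
\end{proof}

\subsection{Some preliminary lemmas}

In this subsection spaces are taken up to weak equivalence. We write $A[m]$ for the subgroup of an abelian group $A$ killed by $m$.

Serre's theorem \cite[Th\'eor\`eme 1.6]{Gro} says that every torsion class in $H^3$ of a finite complex is the Dixmier-Douady class of a principal $PU(l)$ bundle for some $l$. We apply it to the $d$-skeleton of a model of $K(\Z/m,2)$ with finite skeleta, and obtain the following uniform version.

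\begin{lemma}[Serre]\label{lem:serre}
Given $d$ and $m$ there is an $l$ with this property. If $F$ is a CW complex of dimension at most $d$ and $u\in H^2(F;\Z/m)$, then the Bockstein $\beta u\in H^3(F)$ is the Dixmier-Douady class of a principal $PU(l)$ bundle.
\end{lemma}

Let $W_r=S^1\cup_re^2$, so that $\Sigma W_r=S^2\cup_re^3$. The next lemma has (1) from \cite{GLSW}, while (2) is the quantitative form of Weingram's theorem mentioned above.

\begin{lemma}\label{lem:key}
Let $p:E\to B$ be a fibration whose fibre $F$ is a connected CW complex of dimension at most $d$.
\begin{enumerate}
\item If $B=S^3$ then $p^*$ is injective on $H^3(B;\Q)$.
\item For each $m\geq1$ there is a multiple $r$ of $m$, depending only on $d$ and $m$, such that if $B=\Sigma W_r$ then $p^*$ is injective on $H^3(B;\Z/m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=\Sigma W$, where $W$ is $S^2$ or $W_r$, and let $R$ be $\Q$ or $\Z/m$ accordingly. Let $t$ generate $H^2(W;\Z)$. A class in $H^3(B;R)$ is the suspension of $at$, with $a\in\Q$ in case (1) and $a\in\Z$ in case (2). Suppose that $p^*$ kills it.

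Then $p$ lifts to the homotopy fibre of the corresponding map $B\to K(R,3)$. Passing to fibres, we see that the loop map $\Omega B\to K(R,2)$ factors through a map $u:F\to K(R,2)$. Compose $\Omega B\to F$ with the product $W^N\to\Omega\Sigma W$ of $N$ copies of the natural inclusion. Since a loop map respects products, we obtain $f:W^N\to F$ with
\[
f^*u=a\tau,\qquad \tau=t_1+\dots+t_N,\qquad \tau^N=N!\,t_1\cdots t_N .
\]
In case (1), taking $2N>d$ gives $a=0$.

In case (2) take $l$ from Lemma~\ref{lem:serre}, and put
\[
C=d+l,\qquad j=mC+1,\qquad N=2^j-1,\qquad r=m^N .
\]
Let $G\to F$ be a bundle of projective spaces $\mathbb{CP}^{l-1}$ with Dixmier-Douady class $\beta u$. This class vanishes on $G$, so $u$ lifts to a class $w\in H^2(G;\Z)$. For dimensional reasons $w^C=0$.

The class $f^*u$ is the reduction of an integral class, so $f^*\beta u=0$ and $f^*G$ is the projectivisation of a vector bundle on $W^N$. By the Leray-Hirsch theorem $H^*(W^N)$ is a direct summand of $H^*(f^*G)$. In the latter ring $a\tau=w+ms$ for some class $s$. Since $w^C=0$, the binomial theorem shows that $(a\tau)^N$ is divisible by $m^{N-C}$. The same is then true in $H^{2N}(W^N)=\Z/r$, which is generated by $t_1\cdots t_N$. Hence
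\[
m^{N-C}\ \text{ divides }\ a^NN! .
\]
Suppose that $m$ does not divide $a$. Choose a prime $q$ with $v_q(a)<v_q(m)=v$. We have $v_q(N!)\le v_2(N!)=N-j$, so
\[
v(N-C)\le (v-1)N+N-j .
\]
This gives $j\le vC\le mC$, a contradiction.
\end{proof}

Now let $p:E\to B$ be a smooth fibration. Fix a base point of $E$ and let $F$ be the fibre through it. Put $A=\pi_2B$ and $K=p_*\pi_2E\subset A$, and let $i:\pi_2F\to\pi_2E$ be the natural map. None of these groups need be finitely generated.

\begin{lemma}\label{lem:pi2}
The kernel of $i$ is a torsion group. For each $m\ge1$ there is an $r\geq1$ such that
\[
i^{-1}(r\,\pi_2E)\subset m\,\pi_2F\qquad\text{and}\qquad A[m]\cap rA\subset K .
\]
\end{lemma}

\begin{proof}
Let $d$ be the dimension of the base point component of $F$, and take $r$ from Lemma~\ref{lem:key}. For a based map $h:B'\to B$, with $B'$ equal to $S^3$ or $\Sigma W_r$, let $E'$ be the universal cover of the base point component of $h^*E$. The fibre $F'$ of $E'\to B'$ is a connected covering of a component of $F$, so Lemma~\ref{lem:key} applies to it.

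If $\pi_2E'\to\pi_2B'$ is onto then $F'$ is simply connected. With $R=\Q$ or $\Z/m$ as before, we then have the exact sequence
\[
H^2(E';R)\to H^2(F';R)\to H^3(B';R)\to H^3(E';R),
\]
whose last map is injective. So in this case every homomorphism $\pi_2F\to R$ extends to $\pi_2E'$.

An element of $\ker i$ is the boundary of some $h:S^3\to B$, and it vanishes in $\pi_2E'$. It is therefore killed by every homomorphism to $\Q$, and so is torsion.

Next suppose that $i\xi=r\eta$. This relation gives a map of pairs $(C_r,S^2)\to(E,F)$, where $C_r$ is the mapping cylinder of a degree $r$ map of $S^2$ and the free end represents $\xi$. It covers a map $h:\Sigma W_r=C_r/S^2\to B$, and lifts to $E'$. Hence $\pi_2E'\to\pi_2\Sigma W_r$ is onto and $\xi$ is divisible by $r$ in $\pi_2E'$. Every homomorphism $\pi_2F\to\Z/m$ therefore kills $\xi$, which means that $\xi\in m\,\pi_2F$.

Finally, an element of $A[m]\cap rA$ has the form $(r/m)\gamma$ with $r\gamma=0$. Choose $h:\Sigma W_r\to B$ representing $\gamma$ on the bottom cell. The image of $\pi_2E'$ in $\pi_2\Sigma W_r=\Z/r$ is generated by some divisor $q$ of $r$. As $E'$ is simply connected, the generator of $H^2(\Sigma W_r;\Z/q)$ vanishes on $E'$. So does its integral Bockstein, which is $r/q$ times the generator of $H^3(\Sigma W_r)$. By Lemma~\ref{lem:key}, $m$ divides $r/q$. Thus $q$ divides $r/m$, and $(r/m)\gamma\in K$.
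\end{proof}

Lemma~\ref{lem:pi2} leaves open the possibility that $\ker i$ contains torsion elements divisible by every integer. We remove these by a completion. For an abelian group $A$ put $A_\Q=A\otimes\Q$ and $\hat A=\varprojlim_sA/sA$, the limit being ordered by divisibility. Define
\[
LA=\ker\big(\hat A\oplus A_\Q\to(\hat A)_\Q\big),
\]
using the difference of the two natural maps. This is an additive functor with a natural map $\lambda:A\to LA$. The map $\lambda$ is an isomorphism if $A$ is finitely generated, and it kills every torsion element which is divisible by all integers.

For all $s$ we have $\hat A/s\hat A=A/sA$ \cite[\S39]{Fuc}. Hence
\begin{equation}\label{eq:arith}
0\to LA\to\hat A\oplus A_\Q\to(\hat A)_\Q\to0
\end{equation}
is exact. It follows that $\lambda\otimes\Q$ is an isomorphism, and that for each prime $q$
\begin{equation}\label{eq:modq}
LA/qLA=A/qA,\qquad LA[q]=\hat A[q]=\varprojlim_s A[q]/(A[q]\cap sA).
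\end{equation}
For the last equality, note that $A[q]/(A[q]\cap sA)$ embeds in $(A/sA)[q]$ and contains the image of $(A/qsA)[q]$.

\begin{lemma}\label{lem:L}
In the situation of Lemma~\ref{lem:pi2}, the sequence
\[
0\to L\pi_2F\to L\pi_2E\to L\pi_2B
\]
is exact, and $\lambda$ induces an isomorphism from the cokernel of $\pi_2E\to\pi_2B$ to the cokernel of $L\pi_2E\to L\pi_2B$.
\end{lemma}

\begin{proof}
The sequences
\[
0\to\pi_2F/i^{-1}(s\,\pi_2E)\to\pi_2E/s\,\pi_2E\to K/sK\to0
\]
are exact, and the transition maps on the left are onto. By Lemma~\ref{lem:pi2} the subgroups $i^{-1}(s\,\pi_2E)$ and $s\,\pi_2F$ define the same topology on $\pi_2F$. So $0\to\widehat{\pi_2F}\to\widehat{\pi_2E}\to\hat K\to0$ is exact. The corresponding sequence of rationalisations is exact because $\ker i$ is torsion. By \eqref{eq:arith} and the snake lemma,
\[
0\to L\pi_2F\to L\pi_2E\to LK\to0
\]
is exact.

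It remains to show that $LK\to LA$ is injective with cokernel $A/K$. Equivalently, the map from the cone of $K\to LK$ to the cone of $A\to LA$ is a quasi-isomorphism. Both cones are rationally acyclic, so it is enough to check this with coefficients in $\Z/q$ for each prime $q$.

By \eqref{eq:modq}, the mod $q$ homology groups of the cone of $A\to LA$ are the kernel and cokernel of $A[q]\to\hat A[q]$. These are $\varprojlim$ and $\varprojlim^1$ of the system $\{A[q]\cap sA\}_s$, and likewise for $K$. Given $s$, take $r$ from Lemma~\ref{lem:pi2} with $m=qs$. An element of $A[q]\cap rsA$ has the form $sb$ with $b\in A[qs]\cap rA\subset K$. So
\[
A[q]\cap rsA\subset K[q]\cap sK\subset A[q]\cap sA .
\]
The two systems are cofinal in each other, and so have the same $\varprojlim$ and $\varprojlim^1$.
\end{proof}

\subsection{Proof of the main result}

For a space $Z$ we take $P_2Z$ to be the nerve of the Whitehead 2-groupoid of its singular complex \cite{MoSv}. This is a Kan complex, strictly functorial in $Z$. In this 2-groupoid a non-empty set of 2-arrows between two 1-arrows with source $z$ is a torsor for $\pi_2(Z,z)$. Replace each such torsor by the $L\pi_2(Z,z)$ torsor induced along $\lambda$. The compositions extend, because $L$ and $\lambda$ are natural. Let $TZ$ be the nerve of the resulting 2-groupoid.

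We obtain natural maps $Z\to P_2Z\to TZ$, where $Z$ stands for its singular complex. They are isomorphisms on $\pi_0$ and $\pi_1$, the second is $\lambda$ on $\pi_2$, and $TZ$ has no higher homotopy groups. If every $\pi_2(Z,z)$ is finitely generated then $TZ=P_2Z$.

\begin{lemma}\label{lem:T}
$T$ takes pullback squares of manifolds along smooth fibrations to homotopy pullback squares.
\end{lemma}

\begin{proof}
Let $E\to B$ be a smooth fibration with fibre $F$ over $b$, and let $\Phi$ be the homotopy fibre of $TE\to TB$ over $b$. We have maps $F\to TF\to\Phi$. Compare the exact homotopy sequences of $F\to E\to B$ and $\Phi\to TE\to TB$. The map $F\to\Phi$ is bijective on $\pi_0$, since $T$ does not change $\pi_0$ or $\pi_1$. It is bijective on $\pi_1$ by the statement about cokernels in Lemma~\ref{lem:L}. The exact sequence in that lemma gives $\pi_2\Phi=L\pi_2F$, and $\Phi$ has no higher homotopy groups. So $TF\to\Phi$ is a weak equivalence.

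A pullback square induces diffeomorphisms of fibres. Its image under $T$ therefore induces weak equivalences of homotopy fibres.
\end{proof}

\begin{proposition}\label{prop:descent}
If $X$ is a finite hypercover of $M$ then the map of cochain complexes $C^*(TM)\to\Tot C^*(TX_\bullet)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Define a semi-simplicial object $R$ in Kan complexes over $TM$ inductively, by factoring $TX_k\to R(\partial\Delta^k)$ as a weak equivalence $TX_k\to R_k$ followed by a Kan fibration. Here $R(K)$ is defined as for $X$, with $R(\emptyset)=TM$.

The natural map $T(X(K))\to R(K)$ is a weak equivalence for every finite $K$. This follows by induction on the dimension of $K$ and the number of its simplices. Indeed \eqref{eq:cell} and Lemma~\ref{lem:T} express the two sides as corresponding homotopy pullbacks.

In particular $R_k\to R(\partial\Delta^k)$ is onto on $\pi_0$. Being a Kan fibration, it is onto in each simplicial degree $j$. By coning, the semi-simplicial set $(R_\bullet)_j$ has acyclic fibres over $(TM)_j$. Hence
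\[
0\to C^j(TM)\to C^j(R_0)\to C^j(R_1)\to\cdots
\]
is exact for every $j$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a simplicial set $S$ put
\[
D^k(S)=C^k(S;\R)\oplus C^{k-1}(S;U(1)),\qquad d(x,y)=(dx,\bar x-dy),
\]
where $\bar x$ is $x$ modulo $\Z$. The inclusion $C^*(S;\Z)\to D(S)$ is a quasi-isomorphism. For a manifold $Z$ let $\cE(Z)$ be the complex $C^\infty(Z,\R)\to C^\infty(Z,U(1))$ in degrees $0$ and $1$.

For $f:Z\to U(1)$ let $\omega_f$ be the real 1-cochain giving the total change of $f$ along a path. It depends only on the homotopy class of the path, so it is defined on $TZ$. The formulae $h\mapsto(h,0)$ and $f\mapsto(\omega_f,f)$ give a natural chain map
\begin{equation}\label{eq:E}
\cE(Z)\to D(TZ).
\end{equation}
It is an isomorphism on $H^0$ and $H^1$, since $H^1(Z)$ is the group of homotopy classes of maps $Z\to U(1)$.

Let $X$ be a finite hypercover. By Lemma~\ref{lem:forms} with $q=0$, and by Proposition~\ref{prop:descent}, we obtain a homomorphism
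\begin{equation}\label{eq:class}
H^{n+1}\big(C^\infty(X_\bullet,U(1))\big)\cong H^{n+2}(\Tot\cE(X_\bullet))\to H^{n+2}(TM).
\end{equation}
Define $\hat c(g)$ to be the pullback to $P_2M$ of the image of $[g]$. The map \eqref{eq:class} is natural for maps of finite hypercovers, so $\hat c$ is invariant under finite equivalence.

To compute $\rho^*\hat c(g)$, restrict to the nerve $U$ of a good open cover mapping to $X$. The map $D(M)\to\Tot D(U_\bullet)$ is a quasi-isomorphism. On $U_{n+1}$ the function $g$ lifts to a real function $h$, and $(\omega_g,g)=d(h,0)$. So our cocycle is cohomologous, up to the universal sign, to the integral \v Cech cocycle $\delta h$. This represents $c(g)$.
\end{proof}

\begin{note}\label{note:T}
The proof shows more than was stated: $c(g)$ is pulled back from $TM$.
\end{note}

\section{Existence and uniqueness}\label{sec:exist}

\subsection{Killing cohomology classes}

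By a \emph{tower} over a connected manifold $Z$ we mean a finite composite $Z'\to Z$ of principal bundles with compact connected structure groups. Since $\pi_2$ of a Lie group vanishes, a tower is tame and $\pi_2Z'\to\pi_2Z$ is injective. At each stage $\pi_1$ is replaced by a central extension with finitely generated kernel.

An \emph{elementary map} is a finite composite of finite coverings and of maps which are towers over each component. Elementary maps are closed under composition and pullback. If $Z$ is admissible and $Z'\to Z$ is elementary then $Z'$ is admissible.

\begin{lemma}\label{lem:kill}
Let $Z$ be a connected manifold, $\pi=\pi_1Z$, and $V$ a nilpotent $\pi$-module which is finitely generated as an abelian group.
\begin{enumerate}
\item Every class in $H^2(Z;V)$ vanishes on some tower $Z'\to Z$.
\item If $\pi$ is finitely generated and nilpotent, then every class in $H^q(\pi;V)$, $q\ge2$, vanishes in $H^q(\pi_1Z';V)$ for some tower $Z'\to Z$.
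\end{enumerate}
\end{lemma}

\begin{proof}
(1) By filtering $V$ we may assume that it is cyclic with trivial action. An integral class vanishes on its circle bundle. A class with coefficients in $\Z/m$ lifts to an integral class on the $PU(l)$ bundle of Lemma~\ref{lem:serre}.

(2) The case $q=2$ follows from (1), since $H^2(\pi_1Z';V)\to H^2(Z';V)$ is injective. For $q>2$ let $I$ be the augmentation ideal of the Noetherian ring $\Z\pi$. We use the Artin-Rees property of $I$ (\cite{NG}, see \cite{BD}): if $\Omega$ is a submodule of a finitely generated module $P$, then for each $j$ there is a $k$ with $I^kP\cap\Omega\subset I^j\Omega$.

Take a resolution $P_\bullet$ of $\Z$ by finitely generated free modules. Represent the class by $\phi:\Omega\to V$, where $\Omega$ is the image of $P_q$ in $P=P_{q-1}$. Choose $j$ with $I^jV=0$, and $k$ as above. Let $V'$ be the pushout of $V\leftarrow\Omega\to P/I^kP$. Then $V'$ is nilpotent and finitely generated over $\Z$, the map $V\to V'$ is injective, and the class vanishes in $H^q(\pi;V')$. So it is the coboundary of a class in $H^{q-1}(\pi;V'/V)$, which can be killed by induction.
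\end{proof}

\begin{lemma}\label{lem:killP}
\begin{enumerate}
\item If every component of $Z$ has finitely generated $\pi_2$, there is a tame smooth fibration $Z'\to Z$ such that every component of $Z'$ is 2-connected.
\item If $Z$ is admissible, every class in $H^q(P_2Z)$, $q\ge2$, vanishes in $H^q(P_2Z')$ for some elementary map $Z'\to Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may treat the components separately. Put $A=\pi_2Z$.

(1) Pass to the universal cover and use Lemma~\ref{lem:kill}(1) to kill the tautological class in $H^2(-;A)$. The map on $\pi_2$ induced by this tower is both zero and injective, so its total space has $\pi_2=0$. Pass to the universal cover again.

(2) After a finite covering we may assume that $\pi_1Z$ is nilpotent and acts nilpotently on $A$. By Lemma~\ref{lem:kill}(2) the $k$-invariant in $H^3(\pi_1Z;A)$ vanishes on a tower $Z_1$. In the exact sequence
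\[
H^2(Z_1;A)\to\Hom_{\pi_1Z_1}(\pi_2Z_1,A)\to H^3(\pi_1Z_1;A)
\]
the inclusion $\pi_2Z_1\to A$ maps to the pullback of this $k$-invariant. It therefore comes from a class in $H^2(Z_1;A)$. Kill that class on a tower $Z_2$. As before $\pi_2Z_2=0$, so $P_2Z_2=K(\pi_1Z_2,1)$. Now apply Lemma~\ref{lem:kill}(2) with $V=\Z$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
For (1) and (2) call a map \emph{allowed} if it is a tame smooth fibration. For (3) call it allowed if it is elementary. Consider hypercovers whose matching maps are allowed, such as the constant one $X_k=M$. By \eqref{eq:cell} each map $X_k\to M$ is then allowed. So $TX_k=P_2X_k$, and the relevant part of Lemma~\ref{lem:killP} applies to $X_k$.

Let $\cQ(Z)$ be the cone of \eqref{eq:E}. It is zero in degrees below $-1$. Its cohomology vanishes in degrees at most $1$ and is $H^q(TZ)$ in degrees $q\ge2$. Thus every cohomology class of $\cQ(X_k)$ vanishes on some allowed $Z\to X_k$.

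We claim that every class in $H^j(\Tot\cQ(X_\bullet))$ vanishes on a refinement of $X$ with allowed matching maps. Represent it by $(x_0,\dots,x_{j+1})$ with $x_k\in\cQ^{j-k}(X_k)$. The first non-zero component $x_k$ is a cocycle of $\cQ(X_k)$. Choose an allowed $Z\to X_k$ on which it is a coboundary, and refine as in Lemma~\ref{lem:refine}. After subtracting a total coboundary, the components $x_0,\dots,x_k$ are zero. Repeating this at most $j+2$ times proves the claim.

Now consider the exact sequence
\begin{multline*}
H^{n+1}(\Tot\cQ(X_\bullet))\to H^{n+1}\big(C^\infty(X_\bullet,U(1))\big)\\
\xrightarrow{\ \hat c\ }H^{n+2}(P_2M)\to H^{n+2}(\Tot\cQ(X_\bullet)),
\end{multline*}
which is natural in $X$. Starting from the constant hypercover, the claim shows that any class in $H^{n+2}(P_2M)$ lies in the image of $\hat c$ after a refinement. This proves (1) and (3).

Given tame gerbes with $\hat c(g)=\hat c(g')$, pass to the tame hypercover $X\times_MX'$. There $[g-g']$ comes from $H^{n+1}(\Tot\cQ)$, and so vanishes on a further refinement. Together with Theorem~\ref{thm:main} this proves (2).
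\end{proof}

\begin{note}
In (1) we may begin with a refinement making $X_0$ 2-connected. After that only universal coverings are needed. So the matching maps can be taken to be fibre bundles, with all components of each $X_k$ of the same dimension.
\end{note}

\begin{note}
Connections impose no further condition. A connection on $(g,X,M)$ consists of forms $A_j\in\Omega^j(X_{n+1-j})$, $1\le j\le n+1$, with $\delta A_1=dg$ and $\delta A_{j+1}=dA_j$. These exist by Lemma~\ref{lem:forms}. Two Deligne classes with the same integral class differ by an $(n+1)$-form on $M$, which can be added to $A_{n+1}$. So a Deligne class is carried by a finite or small gerbe exactly when its integral class is.
\end{note}

\section{Some examples}\label{sec:examples}

\begin{example}
If $M$ is 2-connected then every finite bundle $n$-gerbe on $M$ has class zero. So the bundle 2-gerbe associated in \cite{Ste1} to the principal $SU(2)$ bundle $S^7\to S^4$ has no finite model. Torsion is excluded as well. The total space of an $S^3$ bundle over $S^4$ with Euler number $k>1$ is 2-connected and has $H^4=\Z/k$, and none of its non-zero four classes has a finite model.
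\end{example}

\begin{example}
The class $\hat c$ is strictly finer than $c$. Every bundle 2-gerbe on $S^2$ has zero four class, and so is trivial in the sense of \cite{Ste1}. But $P_2S^2=\mathbb{CP}^\infty$. So up to finite equivalence the tame bundle 2-gerbes on $S^2$ are classified by $H^4(\mathbb{CP}^\infty)=\Z$, and each class has a small representative.
\end{example}

We now show that some hypothesis on $\pi_2(M)$ is needed in Theorem~\ref{thm:class}.

\begin{proposition}\label{prop:sharp}
For every $n\ge1$ there is a closed manifold $M$ and a class in $\rho^*H^{n+2}(P_2M)$ which is not the class of any finite bundle $n$-gerbe.
\end{proposition}

\begin{proof}
Let $\pi$ be the free group on $x$ and $y$. Let $\tilde A$ be the $\Z\pi$-module with generators $e,z$ and relations
\[
xe=2e,\qquad ye=e+z,\qquad xz=yz=z .
\]
These formulae define an action on $\Q^2$, so $z$ has infinite order. Put $A=\tilde A/\Z z$. The elements $w_j=(y-1)x^{-j}e$ satisfy $w_0=z$ and $2w_{j+1}=w_j$. So the image $\zeta\in A$ of $w_1$ is killed by $2$ and is divisible by every integer. Hence $\lambda(\zeta)=0$.

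Attach two 3-cells to $S^1\vee S^1\vee S^2$ according to the relations $xe=2e$ and $ye=e$. The boundary $M_0$ of a smooth regular neighbourhood of this complex, in a Euclidean space of high dimension, is a closed manifold with $\pi_1=\pi$ and $\pi_2=A$. Since $H^3(\pi;A)=0$, there is a class $\iota\in H^2(P_2M_0;A)$ inducing the identity on $\pi_2$. Let $c_0\in H^3(P_2M_0)$ be its coboundary for the sequence $0\to\Z z\to\tilde A\to A\to0$.

Let $f:\Sigma W_2\to M_0$ represent $\zeta$ on the bottom cell. Since $2w_1=z$, the class $f^*\rho^*c_0$ generates $H^3(\Sigma W_2)=\Z/2$. On the other hand $\Sigma W_2\to TM_0$ is null-homotopic, since it lifts to $K(LA,2)$ and is zero on $\pi_2$.

Put $S=(S^1)^{n-1}$ and $M=M_0\times S$. Let $c$ be the product of $\rho^*c_0$ with a generator of $H^{n-1}(S)$. It comes from $P_2M\simeq P_2M_0\times S$, and $(f\times1)^*c\neq0$. The map $\Sigma W_2\times S\to TM\simeq TM_0\times S$ factors through $S$ up to homotopy, and so is zero on $H^{n+2}$. Thus $c$ does not come from $TM$, and Note~\ref{note:T} finishes the proof.
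\end{proof}

\section{Small bundle gerbes}\label{sec:small}

For bundle gerbes on compact fibre bundles we can dispense with all hypotheses on $\pi_1$ and $\pi_2$. For a local system $V$ of finitely generated free abelian groups, with dual $V^*$, write $\langle a\cup b\rangle$ for the cup product followed by the pairing $V^*\otimes V\to\Z$.

\begin{theorem}\label{thm:small}
Let $M$ be closed and $c\in H^3(M)$. Then $c$ is the Dixmier-Douady class of a bundle gerbe $(P,X,M)$ with $X$ closed and $X\to M$ a submersion if and only if
\[
Nc=\langle a\cup b\rangle
\]
for some integer $N\ne0$, some local system $V$ of finitely generated free abelian groups, and some $a\in H^1(M;V^*)$ and $b\in H^2(M;V)$. In that case $X$ may be taken connected.
\end{theorem}

The proof applies the argument of \cite{GLSW} with coefficients in a ring of representative functions, of the kind used in schematic homotopy theory \cite{Toe}. Let $\pi=\pi_1M$ act on functions $\pi\to\Q$ by $(gf)(x)=f(xg)$. Let $\cO$ be the $\Q$-algebra of those functions whose translates generate a finitely generated abelian group. Call a finite dimensional $\Q\pi$-module \emph{integral} if it is spanned by an invariant lattice. Then $\cO$ is the directed union of its integral submodules.

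\begin{lemma}\label{lem:O}
We have $H^1(M;\cO)=0$. If $H$ is an integral module then the product
\[
H^s(M;\cO)\otimes_\Q(\cO\otimes H)^\pi\to H^s(M;\cO\otimes H)
\]
is an isomorphism for all $s$.
\end{lemma}

\begin{proof}
Since $\pi$ is finitely generated, a crossed homomorphism $\phi:\pi\to\cO$ takes values in an invariant finitely generated subgroup $\Lambda$. The module of all functions on $\pi$ has no first cohomology, so $\phi(g)=gf-f$ for some function $f$. The translates of $f$ lie in $\Z f+\Lambda$, so $f\in\cO$.

Regard $\cO\otimes H$ as a space of functions $\psi:\pi\to H$. The matrix coefficients of $H$ and of its dual lie in $\cO$. So $\psi\mapsto(x\mapsto x\psi(x))$ is an $\cO$-linear equivariant isomorphism onto $\cO\otimes H_0$, where $H_0$ is $H$ with the trivial action. As $\cO^\pi=\Q$, the second statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
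A surjective submersion $p:X\to M$ carries a bundle gerbe with class $c$ if and only if $p^*c=0$; see \cite{KM} or \cite[\S1]{MM}.

Suppose that $Nc=\langle a\cup b\rangle$. The exponential sequence identifies $H^2(M;V)$ with the group of smooth torsors for the bundle of tori $(V\otimes\R)/V$. The torsor $X'$ corresponding to $b$ is closed and connected, and $b$ vanishes on it because it has a tautological section there. So $c$ is torsion on $X'$. By Serre's theorem it vanishes on a principal $PU(l)$ bundle $X\to X'$.

Conversely suppose that $p^*c=0$ with $X$ closed, and let $F$ be the fibre. The modules $H^t(F;\Q)$ are integral. By Lemma~\ref{lem:O}, the multiplicative Serre spectral sequence of $p$ with coefficients in $\cO$ has
\[
E_2^{s,t}=H^s(M;\cO)\otimes_\Q E_2^{0,t},\qquad E_2^{1,t}=0 .
\]
In particular no differential $d_2$ lands in the column $s=3$, so $E_3^{3,t}\subset E_2^{3,t}$.

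Let $c'$ be the image of $c$ in $H^3(M;\cO)$. Since $p^*c=0$, we have $c'=d_3x$ for some $x\in E_3^{0,2}$. As $F$ is finite dimensional, there is a least $k\ge1$ with $x^k=0$. Then
\[
0=d_3(x^k)=k\,c'\otimes x^{k-1}\quad\text{in }E_2^{3,2k-2}.
\]
Since $x^{k-1}\neq0$, it follows that $c'=0$.

Because $M$ is compact, $c$ already vanishes in $H^3(M;H)$ for some integral submodule $\Q\subset H\subset\cO$. The quotient $H/\Q$ is integral, say $H/\Q=V\otimes\Q$. Thus the rational image of $c$ is the coboundary of a class $b\in H^2(M;V\otimes\Q)$. Up to sign, this coboundary is the cup product with the class $a\in H^1(M;V^*\otimes\Q)$ of the extension $0\to\Q\to H\to V\otimes\Q\to0$. Clearing denominators and torsion gives the required equation.
\end{proof}

\begin{corollary}
Let $M$ be closed, and suppose that $\pi_1M$ has no non-trivial finite quotient. Then the classes of small bundle gerbes on $M$ are exactly the torsion elements of $H^3(M)$.
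\end{corollary}

\begin{proof}
The groups $GL_k(\Z)$ are residually finite, so every $V$ is trivial. Also $H^1(M)=0$. Hence $a=0$ in Theorem~\ref{thm:small}.
\end{proof}

\end{document}
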